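\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem*{ltheorem}{Length Function Theorem}
\newtheorem*{cited}{Shadow Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Nat}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\blk}[2]{\langle #1,#2\rangle}
\newcommand{\up}{{\uparrow}}

\begin{document}
\title{Exact Multiply-Recursive Bounds with Higman's Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
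\maketitle

\begin{abstract}
We compute the exact maximal length of controlled bad sequences of words, for
every finite alphabet, every initial size and every control function with
$g(x)>x$. The maximum is reached by descending greedily in a recursive path
ordering. When lengths may grow by one at each step, it is given by a
transfinite Ackermann function. The result extends to finite sums and products
normed by total length.
\end{abstract}

\section{Introduction}

\paragraph{Well-quasi-orderings} (wqo's) supply the termination argument of many
decision procedures. A central example is the subword ordering on $\Gamma_p^*$,
the set of words over $p$ letters. A sequence of words is \emph{bad} if none of
them is a scattered subword of a later one, and Higman's Lemma~\cite{Hig} states
that bad sequences are finite.

\paragraph{Complexity.}
Such an argument yields a running time once we know how long a bad sequence can
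be when the lengths of its words are controlled. The standard answer is the Main
Theorem of Schmitz and Schnoebelen~\cite{SS}: for $p\ge2$ and a
primitive-recursive control, the maximal length is bounded by a function at
level $\mathscr F_{\omega^{p-1}}$ of the fast-growing hierarchy. The level is
optimal, but this leaves the function itself undetermined.

To describe that function, put $(\gamma+1)[j]=\gamma$ and
$(\gamma+\omega^{q+1})[j]=\gamma+\omega^q\cdot(j+1)$ for ordinals below
$\omega^\omega$ in Cantor normal form, and define
\begin{equation}\label{eq-K}
K_0(n)=n+2,\qquad
K_\alpha(n)=K_{\alpha[0]}\circ K_{\alpha[1]}\circ\dots\circ K_{\alpha[n]}(1)
\quad(\alpha>0).
\end{equation}
For finite $d$, $K_d(n)$ is the Ackermann--P\'eter number
$\mathrm{Ack}(d+1,n)$. Let $\prec$ be the recursive path ordering on
$\Gamma_p^*$. It first compares the numbers of occurrences of the $p$th letter.
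In case of a tie it compares, recursively and from left to right, the factors
that these occurrences separate.

\begin{ltheorem}
Let $p\ge1$ and $0\le N_0<N_1<\cdots$. A longest bad sequence $w_0,w_1,\dots$
over $\Gamma_p^*$ with $|w_i|\le N_i$ is obtained by taking for $w_i$ the
$\prec$-largest word of length at most $N_i$ that is $\prec$-smaller than all
earlier ones. If $N_i=n+i$ with $n\ge1$, it has exactly
\[ K_{\omega^{p-1}}(n-1)-n \]
terms.
\end{ltheorem}
\noindent
Over two letters, $n=1,2,3$ give $4$, $27$ and $2^{65537}-6$.

\paragraph{Our Contribution.}
We prove this statement and its extension, Theorem~\ref{th-main}, to all finite
sums of products of $\Gamma_p^*$'s normed by total length. No growth bound or
monotonicity is required of the control function. The strict inequalities
between the $N_i$ cannot be weakened (Remark~\ref{rem-strict}). In terms of the
length hierarchy, the theorem improves the bound
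$h_{\omega^{\omega^{p-1}}}((p-1)n)$ of~\cite{SS}, where $h(x)=x\cdot g(x)$, to
$g_{\omega^{\omega^{p-1}}}(n)$.

In~\cite{SS}, tuples are normed by their longest component instead. For a single
$\Gamma_p^*$ this makes no difference. For products with that norm we do not get
an exact value, but we bound it on both sides by exact ones. When all alphabets
have at least two letters, the two bounds are the values of one function at $n$
and at $n+2$.

\paragraph{Comparison with Existing Work.}
For $\Nat^d$, tight bounds in the fast-growing hierarchy are given
in~\cite{FFSS}. Exact values for the additive norm go back to Moreno
Soc\'\i as~\cite{Mor}; see also Le\'on S\'anchez and Ovchinnikov~\cite{LO} for
antichains in sums of copies of $\Nat^d$. These are the closest precedents of
our theorem. They rest on Macaulay's theorem on shadows.

For words, upper bounds are due to Weiermann~\cite{Wei}, Cicho\'n and Tahhan
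Bittar~\cite{CT}, and Schmitz and Schnoebelen~\cite{SS}, whose analysis was
extended to words over $\Nat^d$ in~\cite{HSS}. A lower bound of Cicho\'n is
reported in~\cite[App.~D.2]{SS}. We know of no earlier exact result. Macaulay's
theorem has an analogue for binary words~\cite{DD,AC}, and we settle $p=2$ by
applying Moreno Soc\'\i as's method to it. For $p\ge3$, Leck~\cite{Leck} proved
that there is no such analogue. The main work of this paper is a different
argument for larger alphabets and for products.

Several ingredients are borrowed. Cutting words at greedily matched letters is
the method of~\cite{CT,SS}. Greedy descent gives exact length functions for
well-orders~\cite{Sch}, and linearisations are used in~\cite{AFS} to bound bad
sequences at the price of a larger control. Our timetables are relatives of the
$\alpha$-large sets of Ketonen and Solovay~\cite{KS}, and our exchange property
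is in the spirit of the partition theorems for those sets~\cite{BK}.

\paragraph{Outline of the Paper.}
Section~\ref{sec-nwqo} introduces timetables, and Section~\ref{sec-alg} develops
a calculus for those of the linear orders. Section~\ref{sec-res} shows that the
subword ordering has no other timetables. The Main Theorem follows in
Section~\ref{sec-main} and is applied in Section~\ref{sec-apps}. The longer
proofs are in the appendices.

\section{Normed Wqo's and Timetables}\label{sec-nwqo}

A \emph{normed wqo} (nwqo) is a wqo $A$ with a norm $|\cdot|:A\to\Nat$ that
takes each value finitely often. A sequence is \emph{bad} if $x_i\not\le x_j$
for all $i<j$. We write $\up x=\{y\mid x\le y\}$, and $A/x=A\setminus\up x$ for
the \emph{residual} of $x$. A \emph{control function} is any $g:\Nat\to\Nat$
with $g(x)>x$. It is \emph{smooth} if it is also strictly increasing. As
in~\cite{SS}, $L_{A,g}(n)$ is the maximal length of a bad sequence
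$x_0,x_1,\dots$ with $|x_i|<g^i(n)$.

\paragraph{Products of Stars.}
Unless stated otherwise, ordinals are below $\omega^\omega$. For
$\alpha=\omega^{q_1}+\dots+\omega^{q_k}$ with $q_1\ge\dots\ge q_k$, let
\[
W_\alpha=\Gamma_{q_k+1}^*\times\dots\times\Gamma_{q_1+1}^*,\qquad
\#\alpha=k,\qquad \|\alpha\|=\sum_{i}(q_i+1).
\]
The ordering is componentwise and the norm is the sum of the lengths. Thus $W_0$
is a singleton, $W_d=\Nat^d$ and $W_{\omega^{p-1}}=\Gamma_p^*$. Factors
$\Gamma_0^*$ are singletons and are silently dropped. We call $\#\alpha$ the
number of \emph{terms} of $\alpha$, and write $\alpha^-$ for $\alpha>0$ without
its last term. If $\alpha$ is a limit, then $\#\alpha[j]=\#\alpha+j$ and
$\alpha[j+1]^-=\alpha[j]$.

\begin{definition}[Timetables]
A finite set $F\subseteq\Nat$ is a \emph{timetable} of $A$ if there is a bad
sequence $(x_n)_{n\in F}$ over $A$ with $|x_n|\le n$ for all $n\in F$. We call
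$n$ the \emph{time} of $x_n$. The set of timetables is $\cS(A)$.
\end{definition}

\paragraph{Families.}
A \emph{family} is a nonempty set of finite subsets of $\mathbb Z$ that is
closed under deleting elements, and under replacing $f_1<\dots<f_k$ by
$f'_1<\dots<f'_k$ with all $f'_i\ge f_i$. Examples are $\cS(A)$ and the family
$\cI$ of sets with at most one element. Inequalities such as $F<G$ and $F\ge N$
refer to all elements of the sets. Families are closed under \emph{shift},
\emph{shuffle} and \emph{concatenation}:
\begin{gather*}
\cA+s=\{F+s\mid F\in\cA\},\qquad
\cA\vee\cB=\{F\cup G\mid F\in\cA,\ G\in\cB\},\\
\cA\cB=\{F\cup G\mid F\in\cA,\ G\in\cB,\ F<G\}.
\end{gather*}
In a shuffle the parts may be taken disjoint. In a concatenation the first
factor may be given the longest initial segment that it accepts. We write
$\cA\subseteq_N\cB$ if every $F\in\cA$ with $F\ge N$ is in $\cB$. For $k\ge0$,
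deleting the first $k$ elements of a set shows that
\begin{equation}\label{eq-rules}
\cI^k\vee\cA\subseteq\cI^k\cA,\qquad
\cA+k\subseteq\cA\subseteq\cI^k(\cA+k).
\end{equation}
So a delay of $k$ steps compensates for a shift by $k$.

If $A$ is a union of subsets $A_i$, then $\cS(A)\subseteq\bigvee_i\cS(A_i)$,
with equality for a disjoint sum. We write $A\hookrightarrow_sB$ if some map
$\phi:A\to B$ satisfies $|\phi(x)|\le|x|-s$, and $x\le y$ whenever
$\phi(x)\le\phi(y)$. In that case $\cS(A)\subseteq\cS(B)+s$. For $s=0$ these
maps are the \emph{reflections} of~\cite{SS}.

\section{An Algebra of Blocks}\label{sec-alg}

We define normed well-orders $(T_\alpha,\prec)$. The order $T_0$ has one
element, of norm $0$. For $\alpha>0$,
\[
T_\alpha=\{(j,\tau)\mid j\in\Nat,\ \tau\in T_{\alpha[j]}\},\qquad
|(j,\tau)|=j+|\tau|,
\]
ordered lexicographically. The pairs with first entry $j$ form the $j$th
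\emph{summand}. The least element is the only one of norm $0$.

Let $x=(w,y)\in W_\alpha$ with $w\in\Gamma_p^*$. If the $p$th letter occurs $j$
times in $w$, cutting $w$ at these occurrences gives
$x'=(w_0,\dots,w_j,y)\in W_{\alpha[j]}$. Applied recursively, $x\mapsto(j,x')$
is a norm-preserving monotone bijection $W_\alpha\to T_\alpha$. Hence
\begin{equation}\label{eq-lower}
\cS(T_\alpha)\subseteq\cS(W_\alpha).
\end{equation}
On $\Gamma_p^*$ this bijection induces the ordering $\prec$ of the introduction.

\begin{definition}[Blocks and Stacks]
The \emph{block} of \emph{type} $\alpha$ and \emph{offset} $s\in\mathbb Z$ is
the family $\blk\alpha s=\cS(T_\alpha)+s$. A \emph{stack} is a concatenation of
blocks, the empty stack being $\{\emptyset\}$. For $\alpha>0$ and $k\ge0$, let
\[
\cX^\alpha_k=\blk{\alpha[k-1]}{k-1}\cdots\blk{\alpha[1]}{1}\blk{\alpha[0]}{0}.
\]
\end{definition}
\noindent
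The stack $\cX_k^\alpha$ consists of the timetables of the first $k$ summands of
$T_\alpha$. The largest element of norm at most $n$ is the least element of the
$n$th summand. For $n\ge0$ and $F>n$ we therefore have the descent rule
\begin{equation}\label{eq-descent}
\{n\}\cup F\in\blk\alpha0\iff F\in\cX_n^\alpha .
\end{equation}

\paragraph{Remainders.}
By induction on $\alpha$, the timetables of $\{\tau'\in T_\alpha\mid
\tau'\prec\tau\}$ form a stack with types $<\alpha$ and offsets $<|\tau|$. Now
let $\cY$ be a stack and $I\cup F\in\cY$, with $I<N\le F$. Fix descending
sequences witnessing this, and suppose that $\tau$ is used at time $\max I$, in
the block $\blk\alpha s$. Delete the blocks to the left of this one, and replace
it by the stack of the predecessors of $\tau$, shifted by $s$. The new blocks
have types $<\alpha$ and offsets $\le N-2$. We call the resulting stack $\cY'$
the \emph{remainder} of $\cY$ after $I$; for $I=\emptyset$ it is $\cY$. It
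satisfies
\[
F\in\cY',\qquad\text{and}\qquad
I\cup G\in\cY\ \text{ for all }G\in\cY'\text{ with }G>I .
\]

\begin{lemma}[Comparing Blocks, see App.~\ref{ap-compare}]\label{lem-compare}
\leavevmode
\begin{enumerate}
\item[(a)] If $\beta$ is obtained from $\alpha$ by iterating
$\xi\mapsto\xi[0]$, then $T_\beta$ is isomorphic, with its norm, to an initial
segment of $T_\alpha$. This applies to $\alpha^-$ and $\alpha$, and to
$\alpha[i]$ and $\alpha[j]$ for $i\le j$.
\item[(b)] If $\beta<\alpha$, then
$\blk\beta s\subseteq\blk{\beta+1}s\subseteq\blk\alpha{s-\#\beta}$.
\item[(c)] If $\alpha$ is a limit and $k\ge1$, then
$\cX_k^\alpha\subseteq\blk{\alpha[k-1]}0$.
\end{enumerate}
\end{lemma}

\paragraph{The Capacity of a Block.}
Given a control function $g$, define for $x\ge s$ and $\alpha>0$
\begin{equation}\label{eq-G}
G_{0,s}(x)=g(x),\qquad
G_{\alpha,s}(x)=G_{\alpha[0],s}\circ G_{\alpha[1],s+1}\circ\dots\circ
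G_{\alpha[x-s-1],x-1}(g(x)).
\end{equation}
For $x=s$ the composition is empty. By \eqref{eq-descent} and induction on
$\alpha$, the longest initial segment of $x,g(x),g^2(x),\dots$ that lies in
$\blk\alpha s$ ends just before $G_{\alpha,s}(x)$. For the successor function,
comparing \eqref{eq-G} with \eqref{eq-K} gives
\begin{equation}\label{eq-succ}
G_{\alpha,s}(x)=s+K_\alpha(x-s-1)\qquad(x>s).
\end{equation}
Let $t_\alpha(r)$ be the largest $t$ with $\{r,\dots,r+t-1\}\in\blk\alpha0$.
Then $t_\alpha(r)=K_\alpha(r-1)-r$ for $r\ge1$, and
\begin{equation}\label{eq-cap}
\cI^{t_\alpha(r)}\subseteq_{s+r}\blk\alpha s .
\end{equation}

\begin{lemma}[see App.~\ref{ap-cap}]\label{lem-cap}
\leavevmode
\begin{enumerate}
\item[(a)] $t_\alpha(r)\ge\binom{r+\#\alpha}{r}\ge1+r\cdot\#\alpha$.
\item[(b)] Let $\alpha\ge\omega$, $r\ge2$ and $\sigma=r+\|\alpha\|-2$. Then
$t_\alpha(r)\ge(\sigma+1)^3$. If $r\ge3$, then $t_\alpha(r)\ge2^{\sigma^5}$.
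\end{enumerate}
\end{lemma}

\paragraph{Exchanging Blocks.}
The main property of blocks is that interleaving gains nothing: smaller types
may as well be used up first. The family $\cH$ below is needed for the stacks
$\cX_k^\alpha$ with $\alpha$ a limit, in which small types come last.

\begin{proposition}[Exchange, see App.~\ref{ap-exchange}]\label{prop-exchange}
Let $\cY$ be a stack with types $<\alpha$, and let $s$ and all offsets of $\cY$
be at most $N-2$. Let $\cH$ be $\{\emptyset\}$ or, if $\alpha>0$, any family
contained in $\blk{\alpha^-}{s-\#\alpha}$. Then
\[ \cY\vee(\blk\alpha s\cH)\subseteq_N\cY\blk\alpha s\cH . \]
\end{proposition}

\begin{corollary}[see App.~\ref{ap-cor}]\label{cor-exchange}
\leavevmode
\begin{enumerate}
\item[(a)] \emph{Merging.} Let $\cY,\cX$ be stacks with offsets $\le N-2$, every
type of $\cY$ being smaller than every type of $\cX$. Then
$\cY\vee\cX\subseteq_N\cY\cX$.
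\item[(b)] \emph{Sorting.} Let $F_1,\dots,F_m\ge N$ be disjoint, the nonempty
ones being listed by increasing minimum. If $F_i\in\blk\alpha{s_i}$ with
$s_i\le N-2$, then
$\bigcup_iF_i\in\blk\alpha{s_1}\cdots\blk\alpha{s_m}$.
\item[(c)] \emph{Absorption.} Let $\cA$ be a shuffle of at most $m$ blocks with
offsets $\ge s$, whose types have at most $w$ terms. Let $\beta$ be the largest
of these types, and let $\beta<\alpha$. Then for all $j\ge0$,
\[
\cA\subseteq_{s+2}\blk\beta{s-w}^m\subseteq\cI^{m+2w+j}\blk\alpha{s+j}.
\]
\end{enumerate}
\end{corollary}

\section{Reflecting Residuals in Stacks}\label{sec-res}

Residuals decompose into layers. Unlike in~\cite{SS}, we keep account of the
matched letters: they become the offsets.

\begin{lemma}[Layers, see App.~\ref{ap-layers}]\label{lem-layers}
Let $u\in\Gamma_p^*$ have length $l$.
\begin{enumerate}
\item[(a)] $\up u\hookrightarrow_l(\Gamma_{p-1}^*)^l\times\Gamma_p^*$.
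\item[(b)] If $z$ is $u$ with one letter inserted, then
$\up u\setminus\up z\hookrightarrow_l(\Gamma_{p-1}^*)^{l+1}$.
\item[(c)] For $x\in W_\beta$, the residual $W_\beta/x$ is a union of $|x|$
sets, each reflecting in some $W_{\beta'}$. Here $\beta'$ is obtained from
$\beta$ by replacing one term $\omega^q$ with the terms of $\omega^q[j]$ and
sorting, where $j$ is less than the length of the corresponding component of
$x$. In particular $\beta'<\beta$ and $\#\beta'<\#\beta+|x|$.
\end{enumerate}
\end{lemma}

For a limit $\alpha$ we also need a rough cover of the residual of several
elements. Write $W_\alpha=P\times R$, where $P$ collects the factors with the
smallest alphabet. Let $\bar p$ be the size of the largest alphabet, and let
$\varepsilon$ denote a tuple of empty words.

\begin{lemma}[Covering, see App.~\ref{ap-cover}]\label{lem-cover}
Let $\alpha$ be a limit and $k\ge2$. Let $Z\subseteq W_\alpha$ be a nonempty set
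of at most $k+1$ elements of norm $\le N$. Suppose that no element of
$P\times\{\varepsilon\}$ of norm $k-1$ lies below all of $Z$. Then
$\bigcap_{z\in Z}W_\alpha/z$ is a union of at most
$(\#\alpha)^{k+1}(\bar p+1)^{(k+1)N}$ sets, each reflecting in some $W_\eta$ with
$\eta<\alpha[k-2]$ and $\#\eta\le(k+1)N+\#\alpha$.
\end{lemma}

\begin{theorem}[Optimality of Greedy Descent, see Apps.~\ref{ap-small}
and~\ref{ap-main}]\label{th-greedy}
For every $\alpha<\omega^\omega$, $\cS(W_\alpha)=\cS(T_\alpha)$.
\end{theorem}

Here is the idea of the proof for a single $\Gamma_p^*$ with $p\ge3$. After a
first word $z$, we look ahead in the bad sequence and pick the subword $z'$ of
length $|z|-1$ that stays common to its words for the longest time. The layer
$\up z'\setminus\up z$ and the residual of $z'$ are each handled by induction.
The difficulty is that the sequence may alternate between them. Consider the
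first time it leaves the layer. If the descent that simulates the layer has only
small blocks left, the Exchange Proposition removes the alternation. Otherwise
that descent still has a large block, whose capacity is huge by
Lemma~\ref{lem-cap}. Meanwhile the bad sequence has lost all its common subwords
of length $|z|-1$, so the rough bound of Lemma~\ref{lem-cover} suffices.

\section{Computing $L$ Exactly}\label{sec-main}

\begin{theorem}[Main Theorem]\label{th-main}
Let $g$ be a control function, and let $A$ be the disjoint sum
$W_{\alpha_1}+\dots+W_{\alpha_m}$ with $\alpha_1\ge\dots\ge\alpha_m$. Let
$n\ge3$, or $n\ge1$ if $m=1$. Then $L_{A,g}(n)$ is the unique $\ell$ such that
\[ g^\ell(n)=G_{\alpha_1,1}\circ\dots\circ G_{\alpha_m,1}(n). \]
\end{theorem}
\begin{proof}
$L_{A,g}(n)$ is the length of the longest initial segment of $n,g(n),\dots$ in
$\cS(A)+1$. By Theorem~\ref{th-greedy} this family is
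$\bigvee_i\blk{\alpha_i}1$. Sort the blocks of each type, then merge the
resulting stacks. This shows that, on sets $\ge3$, the family coincides with
$\blk{\alpha_m}1\cdots\blk{\alpha_1}1$. For $m=1$ there is nothing to sort. We
conclude by the property of the functions \eqref{eq-G}.
\end{proof}

The Length Function Theorem of the introduction follows from
Theorem~\ref{th-greedy} and \eqref{eq-succ}, since in a well-order the greedy
descent stays above every other descent with the same norm bounds.

\begin{remark}[Strictness Is Needed]\label{rem-strict}
Take the letters $a,b,c$ in this order. Allow length $4$ for the first $58$
words and length $5$ afterwards. There are $121$ words of length at most $4$. Of
these, $31+26+6=63$ are $\prec bcbb$, and so are $32+31+4=67$ words of length
$5$. The greedy descent thus has $58+63+67=188$ terms. Now consider the
subword-closed set
\[ D=\{a,b\}^*\cup\{\varepsilon,a,b,aa\}\,c\,\{a,b\}^* . \]
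It has $63$ words of length at most $4$ and $68$ of length $5$. List the $58$
short words outside $D$ and then these $131$ words, each group by nonincreasing
length. This is a bad sequence with $189$ terms.
\end{remark}

\paragraph{Subrecursive Hierarchies.}
For $o<\omega^{\omega^\omega}$, the length hierarchy is given by $g_0(x)=0$,
$g_{o+1}(x)=1+g_o(g(x))$ and $g_\lambda(x)=g_{\lambda_x}(x)$. We use the standard
fundamental sequences with $\omega_x=x+1$. The nwqo $A$ above has maximal order
type $o(A)=\omega^{\alpha_1}+\dots+\omega^{\alpha_m}$~\cite{dJP}.

\begin{corollary}[see App.~\ref{ap-hardy}]\label{cor-hardy}
In Theorem~\ref{th-main}, if $g$ is smooth then $L_{A,g}(n)\le g_{o(A)}(n)$.
\end{corollary}

Cicho\'n and Tahhan Bittar~\cite{CT} asked for a bound of the form
$h_{\omega^{\omega^{p-1}}}$ for $\Gamma_p^*$, and~\cite{SS} provided one with
$h(x)=x\cdot g(x)$. The corollary shows that $h=g$ works, with no change of
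argument.

\paragraph{The Maximum Norm.}
Let $A^{\max}$ be $A$ with tuples normed by their longest component. These are
the exponential nwqo's of~\cite{SS}. Suppose that $\#\alpha_i\le k$ for all $i$,
with $k\ge1$, and put $h(x)=k\cdot g(\lfloor x/k\rfloor)+(x\bmod k)$. Then
$h^i(kn)=k\cdot g^i(n)$, and the two norms differ by a factor of at most $k$.
Hence
\[ L_{A,g}(n)\le L_{A^{\max},g}(n)\le L_{A,h}(kn), \]
and Theorem~\ref{th-main} computes both bounds. If $g$ is smooth then so is $h$,
and the upper bound is at most $h_{o(A)}(kn)$ for $kn\ge3$. For products without
a factor $\Nat$, the choice of norm matters even less.

\begin{proposition}[see App.~\ref{ap-max}]\label{prop-max}
If $\alpha$ is a limit and $g$ is smooth, then for all $n$,
\[
L_{W_\alpha,g}(n)\le L_{W_\alpha^{\max},g}(n)\le L_{W_\alpha,g}(n+2).
\]
\end{proposition}

\section{Refined Bounds for Two Applications}\label{sec-apps}

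Let $J_\alpha(x)=K_\alpha(x-1)$. By Theorem~\ref{th-main} and \eqref{eq-succ},
for $n\ge2$ the longest bad sequence with $|x_i|\le n+i$ over a sum of $m$
copies of $W_\alpha$ has $J_\alpha^m(n)-n$ terms.

\paragraph{Increasing Subsequences.}
A sequence has no increasing subsequence of length $m+1$ exactly when it splits
into $m$ bad sequences: classify each term by the length of the longest
increasing subsequence that ends there. Hence, for $n\ge2$, the least $\ell$
such that any $\ell$ words over $p$ letters with $|w_i|\le n+i$ contain a
subsequence $w_{i_0}\le\dots\le w_{i_m}$ is $J_{\omega^{p-1}}^m(n)-n+1$.

\paragraph{Lossy Channel Systems.}
Consider a system~\cite{CS} with $m$ control states, $c$ channels and $p$
message letters, whose steps write at most one letter. Its configurations form
$m$ copies of $W_\alpha$, for $\alpha=\omega^{p-1}\cdot c$. Suppose that it
terminates from a configuration holding $n\ge2$ letters. By monotonicity every
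run from there is a bad sequence, so it visits at most $J_\alpha^m(n)-n$
configurations. This is the best bound that follows from badness and growth
alone. We do not claim that some system attains it, and it does not change the
known complexity class of the problem.

\section{Concluding Remarks}

Over a finite alphabet, forbidding subwords allows exactly the same timetables
as descending in one fixed well-order, even though no ordering minimises shadows
when there are three or more letters. This determines the length function for
Higman's Lemma.

We leave two questions open. One is the exact value for products under the
maximum norm. The other is whether a single linearisation remains optimal for
words over an infinite wqo such as $\Nat^d$.

\appendix
\section{Proofs for Blocks}

\subsection{Proof of Lemma~\ref{lem-compare}}\label{ap-compare}

(a) The $0$th summand of $T_\xi$ is a copy of $T_{\xi[0]}$. Iterating
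$\xi\mapsto\xi[0]$ lowers the last exponent to $0$ and then deletes the last
term, so it reaches $\xi^-$. Finally, $\alpha[j]$ is either $\alpha[j+1]$ or
$\alpha[j+1]^-$.

(b) The first inclusion follows from (a). The $j$th summand of $T_\xi$ gives
$\blk{\xi[j]}s\subseteq\blk\xi{s-j}$. So it suffices to lead from $\alpha$ to
$\beta+1$ by steps whose indices sum to at most $\#\beta$. Write the normal
forms as $\alpha=\gamma+\omega^q+\rho$ and
$\beta=\gamma+\omega^{q-1}c_{q-1}+\dots+\omega^0c_0$. Steps of index $0$ lead to
$\gamma+\omega^q$. Steps of indices $c_{q-1},\dots,c_0$ then lead to $\beta+1$.

(c) For $\beta>0$ we have $\blk\beta1\blk{\beta^-}0\subseteq\blk\beta0$. Indeed,
by (a) we can send $T_{\beta^-}$ into the $0$th summand of $T_\beta$, and the
$j$th summand into the $(j+1)$st, the latter at a cost of $1$ in norm. Now
$\cX_1^\alpha=\blk{\alpha[0]}0$, and inductively
$\cX_{k+1}^\alpha\subseteq\blk{\alpha[k]}1\blk{\alpha[k-1]}0
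\subseteq\blk{\alpha[k]}0$.\qed

\subsection{Proof of Lemma~\ref{lem-cap}}\label{ap-cap}

(a) List the elements of $T_\alpha$ of norm $\le r$ in decreasing order. They
are as many as in $W_\alpha$, which contains a copy of $\Nat^{\#\alpha}$.

(b) By \eqref{eq-descent}, $t_\xi(r)\ge t_{\xi[0]}(r+1)$ for $\xi>0$ and
$r\ge1$. Each such step lowers $\|\xi\|$ by one, and $\|\alpha\|-2$ steps lead
from $\alpha$ to $\omega$. Thus $t_\alpha(r)\ge t_\omega(\sigma)$, where
$\sigma\ge r$. We have $K_1(x)=2x+3$ and $K_2(x)=2^{x+3}-3$, so
$t_\omega(2)=K_1(K_2(1))-2=27$. Let $\sigma\ge3$. The usual inequality
$K_{d+1}(x)\ge K_d(x+1)$ gives $K_\sigma(1)\ge K_3(\sigma-2)$. This is a tower
of $\sigma+1$ twos, minus $3$, and so exceeds $\sigma^5$. Therefore
\[
t_\omega(\sigma)\ge K_1(K_2(K_\sigma(1)))-\sigma\ge2^{\sigma^5}\ge(\sigma+1)^3.
\tag*{\qed}
\]

\subsection{Proof of Corollary~\ref{cor-exchange}}\label{ap-cor}

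We derive the corollary from Proposition~\ref{prop-exchange}. Part (a) uses the
proposition only for the types of $\cX$, part (b) only for $\alpha$, and part
(c) only for $\beta$. We may therefore use the corollary for smaller types in
the inductive proof of the proposition.

(a) Use induction on the number of blocks of $\cX=\cB\cX'$, where $\cB$ is a
block. Take disjoint $F_1\in\cY$, $F_2\in\cB$ and $F_3\in\cX'$, all $\ge N$,
with $F_2<F_3$. If $F_3=\emptyset$, apply the proposition. Otherwise let $I$ be
the part of $F_1$ below $\min F_3$, and $\cY'$ the remainder of $\cY$ after $I$.
By induction, $(F_1\setminus I)\cup F_3=G\cup F_3'$ with $G\in\cY'$,
$F_3'\in\cX'$ and $G<F_3'$. Then $I\cup G\in\cY$, so $I\cup G\cup F_2\in\cY\cB$
by the proposition. This set lies below $F_3'$.

(b) By induction, $\bigcup_{i\ge2}F_i$ lies in
$\cX=\blk\alpha{s_2}\cdots\blk\alpha{s_m}$. We may assume $F_1\neq\emptyset$;
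let $n=\min F_1$. The remainder $\cY$ of $\blk\alpha{s_1}$ after $\{n\}$ has
types $<\alpha$ and offsets $\le n-1$. By (a) with $N=n+1$, the union without
$n$ lies in $\cY\cX$. Hence the union lies in $\blk\alpha{s_1}\cX$.

(c) By Lemma~\ref{lem-compare}(b), each block is contained in
$\blk\beta{s-w}$. Part (b) gives the first inclusion. Next,
\[
\blk\beta{s-w}^m\subseteq\cX_m^{\beta+1}+(s-w-m)
\subseteq\blk{\beta+1}{s-w-m}\subseteq\blk\alpha{s-2w-m},
\]
and \eqref{eq-rules} gives the second.\qed

\subsection{Proof of Proposition~\ref{prop-exchange}}\label{ap-exchange}

We use induction on $\alpha$, and shift so that $s=0$. Let $F=F_1\cup F_2\ge N$
be a disjoint union with $F_1\in\cY$ and $F_2\in\blk\alpha0\cH$. We may assume
that $F_2\ne\emptyset$, and that $\min F_2$ belongs to the part coming from
$\blk\alpha0$. Replace $\cY$ by its remainder after the elements of $F_1$ below
$\min F_2$, delete these elements, and raise $N$ to $\min F_2$. We may thus
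assume that $N=\min F=\min F_2\ge2$.

Let the blocks of $\cY$ be $\blk{\beta_i}{N-r_i}$ for $1\le i\le m$, so that
$r_i\ge2$. If all $\beta_i$ are $0$, then $F_1\in\cI^m$ and
$\cI^m\subseteq_N\cY$, and \eqref{eq-rules} concludes. Otherwise put
\[
e=\sum_ir_i\cdot\#\beta_i\ge2,\qquad\delta=m+e\ge3,\qquad M=N+\delta\ge5 .
\]
A block of type $0$ contributes at most one element to $F_1$, whatever its
offset, so for such blocks we reset $r_i=0$. Then $r_i\le e$, $\#\beta_i\le e$
and $r_i+\#\beta_i\le e+1$ for all $i$.

Lemma~\ref{lem-cap}(a) and \eqref{eq-cap} give $\cI^\delta\subseteq_N\cY$. So it
suffices to show that $F\in\cI^\delta\blk\alpha0$. Let $F'=F\setminus\{N\}$. The
$(\delta+1)$st element of $F$, if any, is at least $M$. By \eqref{eq-descent} it
is therefore enough to prove that $F'\in\cI^\delta\cX_M^\alpha$. The elements of
$F'$ after the first $\delta$ are at least $M+1$. The first block of
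$\cX_M^\alpha$ has offset $M-1$, so it accepts any $t_{\alpha[M-1]}(2)$ of them.
It remains to prove that
\begin{equation}\label{eq-goal}
F'\in\cI^D\cX_{M-1}^\alpha\quad\text{for some }D\le\delta+t_{\alpha[M-1]}(2).
\end{equation}
By \eqref{eq-descent}, $F'$ is a disjoint union of $N+m+1$ possibly empty sets:
\begin{itemize}
\item sets $E_{N-1}<\dots<E_0<H$, with $E_j\in\blk{\alpha[j]}j$ and
$H\in\blk{\alpha^-}{-\#\alpha}$;
\item sets $Y_i\in\blk{\beta_i}{N-r_i}$, for $1\le i\le m$.
\end{itemize}

\paragraph{Case 1: $\alpha=\beta+1$.}
By Lemma~\ref{lem-compare}(b), every $Y_i$ lies in $\blk\beta{N-e-1}$. List the
$N+m+1$ sets so that the nonempty ones have increasing minima and
$E_{N-1},\dots,E_0,H$ keep their order. Number them from the right, starting at
$0$. The number of $E_j$ is at most $j+1+m$, that of $H$ is at most $m$, and
that of any $Y_i$ is at most $N+m$. With $D=\delta+\#\alpha$, the set numbered
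$\nu$ therefore lies in $\blk\beta{\nu-D}$. Sorting gives
\[
F'\in\cX^\alpha_{N+m+1}-D\subseteq\cI^D\cX^\alpha_{N+m+1}.
\]
Since $N+m+1\le M-1$ and $\#\alpha\le1+2\,\#\beta\le t_\beta(2)$, this proves
\eqref{eq-goal}.

\paragraph{Case 2: $\alpha$ is a limit.}
Let $u=\#\alpha[M-1]=\#\alpha+M-1\ge5$. From $\beta_i<\alpha$ we get
$\beta_i\le\alpha[\#\beta_i]$, and $\#\beta_i\le e\le M-3$. So $F'$ lies in a
shuffle of at most $M$ blocks with offsets $\ge-\#\alpha-e$, whose types are
$<\alpha[M-2]$ and have at most $u$ terms. Absorption gives
$F'\in\cI^D\blk{\alpha[M-2]}{M-2}$ with
\[
D=M+2u+(M-2+\#\alpha+e)\le e+4u\le\delta+\binom{u+2}2 .
\]
By Lemma~\ref{lem-cap}(a), this proves \eqref{eq-goal}.\qed

\section{Proofs for Residuals}

\subsection{Proof of Lemma~\ref{lem-layers}}\label{ap-layers}

In (a) and (b) we delete $l$ marked letters, which spell $u$, and keep the tuple
of gaps. Componentwise embedding of the gaps implies embedding of the words, so
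only the alphabets of the gaps need checking.

(a) Match $u$ greedily from the left. The gap before a matched letter avoids
that letter.

(b) Write $u=u_1u_2$ and $z=u_1au_2$. Match $u_1$ greedily from the left and
$u_2$ greedily from the right; the matches do not overlap. Every outer gap
avoids one fixed letter as in (a). The middle gap avoids $a$, because the word
is not above $z$.

(c) An element of $W_\beta/x$ has some component $i$ that is not above $x_i$.
That component lies in $\up u\setminus\up z$ for two consecutive prefixes $u,z$
of $x_i$. Apply (b).\qed

\subsection{Proof of Lemma~\ref{lem-cover}}\label{ap-cover}

Write $\alpha=\gamma+\omega^q\cdot d$, where $q\ge1$ and all exponents of
$\gamma$ exceed $q$. Then $P=(\Gamma_{q+1}^*)^d$, $R=W_\gamma$, and
$\alpha[k-2]=\gamma+\omega^q\cdot(d-1)+\omega^{q-1}\cdot(k-1)$.

Let $y$ be above no element of $Z$. Assign to each $z\in Z$ a coordinate $i$
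with $z_i\not\le y_i$. There are at most $(\#\alpha)^{k+1}$ assignments. Call
$i$ \emph{cut} if some $z$ is assigned to it. In a cut coordinate, read $y_i$
from the left while greedily matching all the assigned words $z_i$, and mark the
positions where some match advances. No match is completed, so there are at most
$(k+1)(N-1)$ marks in all. With one separator for each cut coordinate, the
marked subwords can be encoded in at most $(\bar p+1)^{(k+1)N}$ ways.

Fix the assignment and the marked subwords. They determine, for each gap, the
nonempty set of letters awaited by the matches, and the gap avoids these
letters. Taking the gaps and the uncut coordinates reflects the corresponding
$y$'s in some $W_\eta$ with $\#\eta\le(k+1)N+\#\alpha$. Each cut factor has been
replaced by factors over smaller alphabets. There are three cases.
\begin{itemize}
\item A factor of $R$ is cut. Considering the cut factor with the largest
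alphabet, we get $\eta<\gamma$.
\item Only factors of $P$ are cut, and at least two. Then
$\eta<\gamma+\omega^q\cdot(d-1)$.
\item Only one factor is cut, and it belongs to $P$. A gap has a $q$-letter
alphabet only if all matches await the same letter there, and then the next
marked letter, if any, advances them all. These awaited letters thus spell a
common subword of all the $z_i$. By hypothesis there are at most $k-2$ of them.
\end{itemize}
In each case $\eta<\alpha[k-2]$.\qed

\subsection{Proof of Theorem~\ref{th-greedy} for $\alpha\le\omega$}
\label{ap-small}

The case $\alpha=0$ is trivial. Let $W$ be $\Nat^d$ or $\Gamma_2^*=\{a,b\}^*$,
identified with $T_\alpha$. A \emph{level} is the set of elements of a given
norm. The \emph{shadow} of a subset of level $n+1$ is the set of elements of
level $n$ that are below one of its members. On a level of $\Nat^d$, $\prec$ is
the lexicographic order. On a level of $\Gamma_2^*$ it is the simplicial order:
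the word with fewer $b$'s comes first, and in case of a tie, the word with $b$
at the first difference. We use the following result, due to
Macaulay~\cite{Mac} for $\Nat^d$ and to Danh and Daykin~\cite{DD} for
$\Gamma_2^*$ (stated in this form in~\cite[Theorem~2]{Rat}).

\begin{cited}
Among the subsets of a level of $W$ with a given cardinality, the
$\prec$-initial segment has a smallest shadow.
\end{cited}

Let $v^+$ be $v$ with its last coordinate incremented, or with $a$ appended. It
is the $\prec$-successor of $v$, and hence the $\prec$-least element above $v$
in the next level. So the shadow of an initial segment $C$ of a level is
$\{v\mid v^+\in C\}$, which is again an initial segment. The Shadow Theorem
therefore extends to iterated shadows.

Let $(x_n)_{n\in F}$ be bad with $|x_n|\le n$, and write $W_{\le n}$ for the
elements of norm $\le n$. For $n\ge\min F$, let $D_n$ consist of the elements of
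$W_{\le n}$ that are above no $x_i$ with $i\le n$. Let $\tau_n$ be the element
of $W_{\le n}$ with exactly $|D_n|$ predecessors in $(W_{\le n},\prec)$. We show
that $\tau_{n+1}\preceq\tau_n$, strictly if $n+1\in F$. Then $(\tau_n)_{n\in F}$
witnesses $F\in\cS(T_\alpha)$, which with \eqref{eq-lower} proves the theorem.

Let $D$ consist of the elements of level $n+1$ that are above no $x_i$ with
$i\le n$. Let $C$ consist of those that are $\prec\tau_n$. We claim that
$|D|\le|C|$. For $v\in W_{\le n}$, let $\hat v$ be the element of level $n+1$
obtained by iterating $v\mapsto v^+$. Then $C\cup\{\hat\tau_n\}$ is an initial
segment of that level, and it contains $\hat v$ for every $v\preceq\tau_n$ in
$W_{\le n}$. Its iterated shadows thus have at least $|D_n|+1$ elements in all.
If $|D|>|C|$, the same holds for those of $D$. This is impossible, as they lie
in $D_n$.

Finally $D_{n+1}\subseteq D_n\cup D$, and if $n+1\in F$ then $x_{n+1}$ witnesses
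that the inclusion is strict. As $\tau_n$ has $|D_n|+|C|$ predecessors in
$W_{\le n+1}$, we are done.\qed

\subsection{Proof of Theorem~\ref{th-greedy} for $\alpha>\omega$}\label{ap-main}

We use induction on $\alpha$. Write $\alpha=\gamma+\omega^q\cdot d$, where
$d\ge1$ and all exponents of $\gamma$ exceed $q$. Then $W_\alpha=P\times R$ with
$P=(\Gamma_{q+1}^*)^d$ and $R=W_\gamma$. We abbreviate $\cX_k^\alpha$ to
$\cX_k$. Note that $\alpha[j]\ge\omega$ for all $j$. By the induction
hypothesis, $B\hookrightarrow_sW_\beta$ with $\beta<\alpha$ implies
$\cS(B)\subseteq\blk\beta s$.

\begin{claim}[Two Spare Blocks]\label{cl-spare}
Let $l\ge0$ and $r\ge2$. Let $\cA$ be a shuffle of at most $(r+1)^2$ blocks with
offset $l$, whose types are $<\alpha[0]$ and have at most $\#\alpha[l]+r+1$
terms. Then $\cI(\cA\vee\cX_l)\subseteq_{l+1+r}\cX_{l+2}$.
\end{claim}
\begin{proof}
Put $m=(r+1)^2$ and $w=\#\alpha[l]+r+1$. Absorption gives a stack $\cY$ with
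types $<\alpha[0]$ and offsets $\le l$, such that
$\cA\subseteq_{l+2}\cY\subseteq\cI^{m+2w}\blk{\alpha[l]}l$. Merging then gives
\[
\cA\vee\cX_l\subseteq_{l+2}\cY\cX_l\subseteq\cI^{m+2w}\cX_{l+1}.
\]
Let $\sigma=r+\|\alpha[l+1]\|-2\ge r$. Since
$\#\alpha[l]\le\#\alpha[l+1]<\|\alpha[l+1]\|$, we have $w\le\sigma+2$. By
Lemma~\ref{lem-cap}(b),
\[
1+m+2w\le(\sigma+2)^2+2\le(\sigma+1)^3\le t_{\alpha[l+1]}(r).
\]
So the block $\blk{\alpha[l+1]}{l+1}$ accepts the first $1+m+2w$ elements.
\end{proof}

\begin{claim}\label{cl-key}
If $z\in P$ has norm $k$, then $\cS((P/z)\times R)\subseteq_{k+1}\cX_k$.
\end{claim}
\begin{proof}
We use induction on $k$. For $k=0$ the residual is empty. Let $k\ge1$, and let
$x_n=(y_n,v_n)$, for $n\in F$, be a bad sequence in $(P/z)\times R$ with
$|x_n|\le n$ and $F\ge k+1$.

For each $z'<z$ of norm $k-1$, let $N(z')$ be the first $n\in F$ with
$z'\not\le y_n$, or $\infty$ if there is none. Fix $z'$ for which $N=N(z')$ is
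maximal. Put
\[
F_1=\{n\in F\mid z'\le y_n\},\qquad F_2=F\setminus F_1,\qquad
I=\{n\in F\mid n<N\}\subseteq F_1 .
\]
By Lemma~\ref{lem-layers}(a,b),
$(\up z'\setminus\up z)\times R\hookrightarrow_{k-1}W_{\alpha[k-1]}$. Hence
$F_1\in\blk{\alpha[k-1]}{k-1}$. We fix a descending sequence
$(\tau_n)_{n\in F_1}$ in $T_{\alpha[k-1]}$ that witnesses this. The induction on
$k$ gives $F_2\in\cX_{k-1}$. If $N=\infty$, then $F=F_1\in\cX_k$. Otherwise
$k\ge2$ and $N=\min F_2$. Put $\beta=\alpha[k-2]$, and view $T_\beta$ as an
initial segment of $T_{\alpha[k-1]}$ by Lemma~\ref{lem-compare}(a). If $\alpha$
is a successor, it is all of $T_{\alpha[k-1]}$.

\medskip\noindent
\textbf{Case 1: $I\ne\emptyset$ and $\tau_{\max I}\in T_\beta$.}
The remainder $\cY$ of $\blk{\alpha[k-1]}{k-1}$ after $I$ has types $<\beta$ and
offsets $\le N-2$, and $F\setminus I\in\cY\vee\cX_{k-1}$. It suffices to show
that $F\setminus I\in\cY\cX_{k-1}$, for then
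$F\in\blk{\alpha[k-1]}{k-1}\cX_{k-1}=\cX_k$.

If $\alpha$ is a successor, all blocks of $\cX_{k-1}$ have type $\beta$, and we
merge. If $\alpha$ is a limit, write $\cX_{k-1}=\blk\beta{k-2}\cH$ with
$\cH=\cX_{k-2}$. For $k=2$ we have $\cH=\{\emptyset\}$. For $k\ge3$,
Lemma~\ref{lem-compare}(c) and $\#\beta\ge k-2$ give
$\cH\subseteq\blk{\beta^-}0\subseteq\blk{\beta^-}{k-2-\#\beta}$. So
Proposition~\ref{prop-exchange} applies.

\medskip\noindent
\textbf{Case 2: $\alpha$ is a successor and $I=\emptyset$.}
Here $P=\Nat^d$ and $N=\min F$. By maximality of $N$, no $z'<z$ of norm $k-1$ is
below $y_N$. So the componentwise minimum of $z$ and $y_N$ has norm $l\le k-2$.
Choose a chain $z_l<\dots<z_k=z$ that starts at this minimum, with $|z_j|=j$.
Then $(P/z)\times R$ is the union of $(P/z_l)\times R$ and of the sets
\[ B_j=(\up z_j\setminus\up z_{j+1})\times R,\qquad l\le j<k . \]
Subtracting $z_j$ and dropping the constant coordinate is an order isomorphism
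$B_j\to W_\beta$ that lowers norms by $j\ge l$.

Consider the element $(\max(y_N,z_j),v_N)$, the maximum being componentwise. In
the coordinate where $z_j$ and $z_{j+1}$ differ, $z_l$ is smaller than $z$, so
$y_N$ agrees with $z_l$ there. Hence this element lies in $B_j$. Its image
$x'_j\in W_\beta$ has norm at most $|y_N-z_l|+|v_N|\le N-l$. It is also above
$x_N$, so the later terms that lie in $B_j$ have their images in
$W_\beta/x'_j$.

By Lemma~\ref{lem-layers}(c), the times of the later terms in $\bigcup_jB_j$
thus form a member of a shuffle $\cA$ of at most $(k-l)(N-l)\le(N-l)^2$ blocks
with offset $l$. Their types are $<\beta=\alpha[0]$ and have at most
$\#\beta+N-l$ terms. The times of the terms in $(P/z_l)\times R$ form a member
of $\cX_l$, by induction on $k$. So $F\in\cI(\cA\vee\cX_l)$.
Claim~\ref{cl-spare} with $r=N-l-1\ge2$ gives $F\in\cX_{l+2}\subseteq\cX_k$.

\medskip\noindent
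\textbf{Case 3: $\alpha$ is a limit, and $I=\emptyset$ or
$\tau_{\max I}\notin T_\beta$.}
Let $I'=I$ if $I\neq\emptyset$, and $I'=\{N\}$ otherwise. Then
\begin{equation}\label{eq-room}
I'\cup G\in\blk{\alpha[k-1]}{k-1}\quad
\text{for all }G\in\blk\beta{k-1}\text{ with }G>I'.
\end{equation}
For $I\ne\emptyset$ this holds because $\tau_{\max I}$ is above all of
$T_\beta$. For $I=\emptyset$, use the least element of summand $1$ at time $N$.
Moreover $F\setminus I'\ge k-1+r$, where $r=\max(N,k+2)-k+1\ge3$.

Let $Z$ consist of $(z,\varepsilon)$ and of the terms $x_{N(z'')}$, for the at
most $k$ elements $z''<z$ of norm $k-1$. All of them have norm $\le N$, and they
satisfy the hypothesis of Lemma~\ref{lem-cover}. The terms after time $N$ are
above no element of $Z$. Their times therefore form a member of a shuffle of at
most $m$ blocks with offset $0$, whose types are $<\beta$ and have at most $w$
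terms, where
\[
m=(\#\alpha)^{k+1}(\bar p+1)^{(k+1)N},\qquad w=(k+1)N+\#\alpha .
\]
Absorption, with one more step for the time $N$, gives
$F\setminus I'\in\cI^D\blk\beta{k-2}$ for $D=m+2w+k-1$.

Let $\sigma=r+\|\beta\|-2\ge3$. We have $\|\beta\|\ge\#\beta+1=\#\alpha+k-1$ and
$\|\beta\|\ge\bar p-1$. So each of $k+1$, $\#\alpha$, $\bar p$ and $N-1$ is at
most $\sigma$. Hence $m\le(\sigma+1)^{\sigma(\sigma+2)}\le2^{\sigma^4}$ and
$w\le\sigma(\sigma+2)$. By Lemma~\ref{lem-cap}(b),
$D\le2^{\sigma^5}\le t_\beta(r)$. Thus
$F\setminus I'\in\blk\beta{k-1}\blk\beta{k-2}$ by \eqref{eq-cap}. With
\eqref{eq-room} we get
$F\in\blk{\alpha[k-1]}{k-1}\blk{\alpha[k-2]}{k-2}\subseteq\cX_k$.
\end{proof}

\paragraph{End of the Proof.}
Let $F\in\cS(W_\alpha)$ be nonempty, with $n=\min F$ and $F'=F\setminus\{n\}$.
By \eqref{eq-lower} and \eqref{eq-descent}, it remains to show that
$F'\in\cX_n$. Enlarging the first term keeps a sequence bad. So we may assume
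that this term is $x=(u,v)$ with $|u|=l$, $|v|=h$ and $l+h=n$. We have
\[
W_\alpha/x=\bigl((P/u)\times R\bigr)\cup\bigl(\up u\times(R/v)\bigr).
\]
By Lemma~\ref{lem-layers}(a,c), the second set is a union of $h$ sets
$B\hookrightarrow_lW_\eta$. In each of them a factor of $R$ has been replaced by
factors over smaller alphabets, and the factors coming from $\up u$ have smaller
alphabets too. Hence $\eta<\gamma\le\alpha[0]$. Counting factors gives
$\#\eta\le\#\alpha[l]+h$, with strict inequality if $q\ge1$. With
Claim~\ref{cl-key} we get $F'\in\cA\vee\cX_l$, where $\cA$ is the shuffle of
these $h$ blocks $\blk\eta l$.

If $h=0$ we are done. If $h\ge2$, Claim~\ref{cl-spare} with $r=h$ gives
$F'\in\cX_{l+2}\subseteq\cX_n$. If $h=1$, merging gives
$F'\in\blk\eta l\cX_l$. With $\varphi=\alpha[l]$, it then suffices to prove that
$\blk\eta0\subseteq_2\blk\varphi0$.

If $q=0$, then $W_\eta=\Nat^d\times\Gamma_{p-1}^*\times R'$ and
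$W_\varphi=\Nat^{d-1}\times\Gamma_p^*\times R'$ for some $p$ and $R'$, up to the
order of the factors. Let $a$ be the $p$th letter. The map $(i,w)\mapsto wa^i$
reflects $\Nat\times\Gamma_{p-1}^*$ in $\Gamma_p^*$. So
$W_\eta\hookrightarrow_0W_\varphi$, and the induction hypothesis concludes.

If $q\ge1$, then $\eta<\gamma\le\varphi[0]$ and $\#\eta\le\#\varphi$.
Lemma~\ref{lem-compare}(b) and \eqref{eq-rules} give
$\blk\eta0\subseteq\cI^{\#\varphi}\blk{\varphi[0]}0$. Since
$t_{\varphi[1]}(2)\ge\#\varphi-1$, we obtain from \eqref{eq-cap} and
\eqref{eq-descent}
\[
\blk\eta0\subseteq_2\cI\blk{\varphi[1]}1\blk{\varphi[0]}0
=\cI\cX_2^\varphi\subseteq_2\blk\varphi0 .\tag*{\qed}
\]

\section{Proofs for Hierarchies and the Maximum Norm}

\subsection{Proof of Corollary~\ref{cor-hardy}}\label{ap-hardy}

Let $f_0=g$, $f_{\alpha+1}(x)=f_\alpha^{x+1}(x)$ and
$f_\lambda(x)=f_{\lambda[x]}(x)$. We use these standard facts for smooth $g$;
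see~\cite[App.~C]{SS}.
\begin{itemize}
\item Each $f_\alpha$ is monotone and satisfies $f_\alpha\ge g$.
\item $f_\beta\le f_\alpha$ if $\beta$ is obtained from $\alpha$ by iterating
$\xi\mapsto\xi[0]$.
\item $f_{\alpha_1}\circ\dots\circ f_{\alpha_m}(n)$ is the value at $n$ of the
Hardy function of index $o(A)$. By its definition, this value is $g^\ell(n)$ for
$\ell=g_{o(A)}(n)$.
\end{itemize}
By Theorem~\ref{th-main}, it suffices to show that
$G_{\alpha,s}(x)\le f_\alpha(x)$ for $x\ge s\ge1$. This is clear for $\alpha=0$.
Otherwise \eqref{eq-G} composes at most $x$ functions, each bounded by
$f_{\alpha[x-1]}$ by induction. Hence
$G_{\alpha,s}(x)\le f_{\alpha[x-1]+1}(x)$. If $\alpha$ is a successor, this is
$f_\alpha(x)$. If $\alpha$ is a limit, it is at most
$f_{\alpha[x]}(x)=f_\alpha(x)$.\qed

\subsection{Proof of Proposition~\ref{prop-max}}\label{ap-max}

Only the second inequality needs a proof, and we may assume $k=\#\alpha\ge2$.
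Put $c=k+5$, so that $2^{c-2}-1\ge(c+2)k$. Write $kF=\{kn\mid n\in F\}$.

\begin{claim}\label{cl-scale}
If $F\ge2$ and $kF\in\blk\beta0$, then $F\in\blk\beta0^c$.
\end{claim}
\begin{proof}
We use induction on $\beta$; the cases $\beta=0$ and $F=\emptyset$ are clear.
Let $n=\min F$. By \eqref{eq-descent} and induction, $F\setminus\{n\}$ lies in a
stack of $ckn$ blocks with offset $0$, whose types are $<\beta$ and have at most
$\#\beta+kn$ terms. Absorption gives $F\in\cI^D\blk\beta0$ with
$D=1+2\,\#\beta+(c+2)kn$. By Lemma~\ref{lem-cap}(a), one copy of $\blk\beta0$
accepts $1+2\,\#\beta$ elements, and a copy starting at time $x$ accepts $x$
elements. So $c-2$ further copies accept $(2^{c-2}-1)n\ge(c+2)kn$ elements.
\end{proof}

Let $F$ be a nonempty timetable of $W_\alpha^{\max}$, with $n=\min F$ and
$F'=F\setminus\{n\}$. We show that $F+2\in\blk\alpha0$. If $n=0$, then
$F'=\emptyset$. Otherwise, by Lemma~\ref{lem-layers}(c), the residual of the
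first term is a union of at most $kn$ sets, each reflecting in some $W_\beta$
with $\beta<\alpha[n]$ and $\#\beta\le k+n$. The additive norm is at most $k$
times the maximum norm. So by Theorem~\ref{th-greedy} and
Claim~\ref{cl-scale}, $F'$ lies in a shuffle of at most $ckn$ blocks of these
types, with offset $0$. Absorption gives
\[
F'+2\in\cI^D\blk{\alpha[n]}n,\qquad D=ckn+2k+3n\le(k+n+3)^3 .
\]
As $\|\alpha[n+1]\|\ge k+n+2$, Lemma~\ref{lem-cap}(b) gives
$D\le t_{\alpha[n+1]}(2)$. Since $F'+2\ge n+3$, it follows that
$F'+2\in\cX^\alpha_{n+2}$, and so $F+2\in\blk\alpha0=\cS(W_\alpha)$.

Finally, a smooth $g$ satisfies $g^i(x+2)\ge g^i(x)+2$ for all $i$ and $x$,
which gives the proposition.\qed

\end{document}
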